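\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Hermite functions and the Hamming cube]{Beckner's bound and Hermite functions on the Hamming cube: the exact range of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg used Hermite functions to sharpen Beckner's Gaussian inequality and to extend it to all real powers $p$. We prove that their inequality holds on the Hamming cube, in every dimension, if and only if $p\notin(2,\frac94)$. It was known there for $p=\frac32$ and $p=2$. For $2<p<\frac94$ we prove it with an extra term that disappears in the central limit, so the Gaussian inequality is recovered for every $p$. For $1<p<2$ we remove the assumption that the function is positive. We also show that the integrand cannot be improved pointwise.
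\end{abstract}
\maketitle

\section{Introduction}
\subsection{The history of the problem}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. Beckner's inequality \cite{Be} says that for $1\le p\le 2$ and smooth bounded $f>0$
\begin{align}\label{beckner}
\int f^p\,d\gamma_n-\Big(\int f\,d\gamma_n\Big)^p\le \frac{p(p-1)}2\int f^{p-2}|\nabla f|^2\,d\gamma_n .
\end{align}
Ivanisvili and Volberg \cite{IV} found a stronger estimate that makes sense for all powers. For real $k$, let $H_k$ be the Hermite function, that is, the solution of
\begin{align}\label{hermite}
H_k''-qH_k'+kH_k=0,\qquad H_k(q)\sim q^k\quad\text{as } q\to+\infty .
\end{align}
Let $R_k$ be its largest real zero if $k>0$, and let $R_k=-\infty$ if $k\le0$. Throughout the paper $p\in\R\setminus\{0,1\}$ and $k=\frac1{p-1}$. Put $F_k(0)=1$,
\begin{align}\label{defF}
F_k\Big(\Big|\frac{H_k'(q)}{H_k(q)}\Big|\Big)=\frac{H_{k+1}(q)}{H_k(q)^p}\quad (q>R_k),\qquad M_p(x,y)=x^pF_k\Big(\frac yx\Big).
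\end{align}

\begin{theoremA}[\cite{IV}]
Let $f\ge0$ be smooth and bounded, with $\int f^p\,d\gamma_n<\infty$. If $p\notin[0,1]$, then
\begin{align}\label{gauss}
\int M_p(f,|\nabla f|)\,d\gamma_n\le\Big(\int f\,d\gamma_n\Big)^p .
\end{align}
For $0<p<1$ the opposite inequality holds.
\end{theoremA}

The proof rests on a partial differential inequality from \cite{IV1}. That method was extended to diffusion semigroups in \cite{DMMR}. A different refinement of \eqref{beckner}, for $\frac43\le p<2$, is given in \cite{Ha}.

Since the work of Gross \cite{Gr} and Bobkov \cite{Bo} it has been customary to look for a stronger form of a Gaussian inequality on the Hamming cube $\{-1,1\}^n$, from which the Gaussian one follows by the central limit theorem. For \eqref{gauss} the case $p=2$ is the discrete Poincar\'e inequality. The case $p=\frac32$, where $M_p(x,y)=\Re\,(x+iy)^{3/2}$, was proved in \cite{IV2} by a computer assisted argument, and again in \cite{INV} by duality. Ivanisvili and Russell \cite[Section 2.3]{IR} wrote down the discrete inequality needed in the limiting case $p\to0$, pointed out the difficulty caused by the implicit definition of the function, and proceeded in Gauss space instead. We know of no result on the cube for any other power. Here we decide the question for all $p$.

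\subsection{Main results}
Let $\E$ be the uniform average over $\varepsilon\in\{-1,1\}^n$. If $\varepsilon^{(j)}$ is $\varepsilon$ with its $j$th sign changed, set
\[
\partial_jf(\varepsilon)=\frac{f(\varepsilon)-f(\varepsilon^{(j)})}2,\qquad |\nabla f|^2=\sum_{j=1}^n(\partial_jf)^2 .
\]

\begin{theorem}\label{main}
Let $p\in\R\setminus\{0,1\}$. The inequality
\begin{align}\label{cube}
\E\, M_p(f,|\nabla f|)\le(\E f)^p ,
\end{align}
taken in the opposite direction when $0<p<1$, holds for all $n\ge1$ and all $f:\{-1,1\}^n\to(0,\infty)$ if and only if $p\notin(2,\frac94)$.
\end{theorem}

For $2<p<\frac94$ the inequality fails already when $n=1$. It can be repaired as follows.

\begin{theorem}\label{gap}
Let $2<p<\frac94$. For all $n\geq1$ and all $f:\{-1,1\}^n\to(0,\infty)$,
\[
\E\, M_p(f,|\nabla f|)\le(\E f)^p+C_p\sum_{j=1}^n\E|\partial_jf|^p,\qquad
C_p=\frac{1}{4k}\sup_{q\ge R_k}\frac{|H_k''(q)|}{H_k'(q)^p}<\infty .
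\]
\end{theorem}

The last sum vanishes in the central limit. Hence Theorems \ref{main} and \ref{gap} give back \eqref{gauss} for every $p$ (see Section \ref{secgauss}).

When $1<p<2$, positivity of $f$ is not needed. In this range $H_k/H_k'$ is an increasing bijection from $(R_{k-1},\infty)$ onto $\R$. So we can extend $M_p$ to $\R\times(0,\infty)$ by
\begin{align}\label{ext}
M_p(x,y)=y^p\,\frac{H_{k+1}(q)}{H_k'(q)^p},\qquad\text{where}\quad \frac{H_k(q)}{H_k'(q)}=\frac xy,\quad q>R_{k-1}.
\end{align}
This function is continuous up to $y=0$, with
\begin{align}\label{bdry}
M_p(x,0)=x_+^p-R_{k-1}\,|H_k(R_{k-1})|^{1-p}\,(-x)_+^p .
\end{align}

\begin{theorem}\label{signed}
Let $1<p<2$. For all $n\ge1$ and all $f:\{-1,1\}^n\to\R$,
\[
\E\, M_p(f,|\nabla f|)\le M_p(\E f,0).
\]
\end{theorem}

For $p=\frac32$ this is the theorem of \cite{IV2}. To treat both directions of \eqref{cube} at once we write
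\[
M=\frac{\sigma}{p}\,M_p,\qquad \sigma=\operatorname{sign}(p-1),
\]
so that \eqref{cube} always reads $\E M(f,|\nabla f|)\le M(\E f,0)$. The next statement shows that the integrand cannot be increased, either on the cube or in Theorem A.

\begin{proposition}\label{maximal}
Let $\psi\ge0$ be continuous on $(0,\infty)\times[0,\infty)$. Suppose that
\[
\int (M+\psi)(f,|f'|)\,d\gamma_1\le M\Big(\int f\,d\gamma_1,0\Big)
\]
for every smooth $f:\R\to(0,\infty)$ whose derivative has compact support. Then $\psi\equiv0$. The same conclusion holds if $\E(M+\psi)(f,|\nabla f|)\le M(\E f,0)$ for all positive functions on all cubes.
\end{proposition}

We record two consequences.

\begin{corollary}\label{lp}
For $1<p\le2$ and $f:\{-1,1\}^n\to[0,\infty)$,
\[
\E f^p-(\E f)^p\le H_k'(R_k)^{1-p}\;\E|\nabla f|^p .
\]
\end{corollary}

The case $p=\frac32$ is in \cite{IV2}, and we claim no novelty for the Gaussian counterpart. At $p=\frac43$ the constant is $6^{-1/3}\approx0.55$. The bound of \cite{INV}, which also allows $f$ to change sign, has the constant $(3-\sqrt6)^{-2/3}\approx1.49$ there.

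The limits
\begin{align}\label{limits}
F_{\exp}(\tau)=\lim_{p\to+\infty}F_{\frac1{p-1}}\Big(\frac\tau p\Big),\qquad
F_{-\ln}(\tau)=\lim_{p\to0-}\frac{1-F_{\frac1{p-1}}(\tau)}p
\end{align}
exist and are continuous on $[0,\infty)$. They are computed in terms of $H_{-1}$ and $H_{-2}$ in \cite[Section 2.3 of the arXiv version]{IV}.

\begin{corollary}\label{explog}
For $g:\{-1,1\}^n\to\R$ and $f:\{-1,1\}^n\to(0,\infty)$,
\[
\E\, e^gF_{\exp}(|\nabla g|)\le e^{\E g},\qquad \ln\E f-\E\ln f\le-\E\, F_{-\ln}\Big(\frac{|\nabla f|}f\Big).
\]
\end{corollary}

The second estimate is the discrete inequality discussed in \cite{IR}.

\section{The proof of the theorems}
For $p\notin(2,\frac94)$ we shall show that $M$ decreases in $y$ and satisfies the two-point inequality
\begin{align}\label{tp}
\frac12\sum_{\pm}M\Big(x\pm h,\sqrt{h^2+y_\pm^2}\Big)\le M\Big(x,\frac{y_++y_-}2\Big),\qquad x>h\ge0,\quad y_\pm\ge0 .
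\end{align}
For $1<p<2$ we shall allow all $x\in\R$. For $2<p<\frac94$ we shall prove \eqref{tp} with $C_ph^p/p$ added on the right. By continuity it is enough to treat $h>0$ and $y_\pm>0$.

The positive assertions of the three theorems then follow by the induction of \cite{Bo,IV2}. Let $f_j$ be the average of $f$ over $\varepsilon_{j+1},\dots,\varepsilon_n$. Write $f_j=f_{j-1}+\varepsilon_jg$, where $g$ depends on the first $j-1$ variables. At $\varepsilon_j=\pm1$ we have
\[
|\nabla f_j|^2=g^2+|\nabla f_{j-1}\pm\nabla g|^2,
\]
and the two numbers $|\nabla f_{j-1}\pm\nabla g|$ have average at least $|\nabla f_{j-1}|$. So \eqref{tp} with $x=f_{j-1}$ and $h=|g|$ gives
\[
\E M(f_j,|\nabla f_j|)\le\E M(f_{j-1},|\nabla f_{j-1}|).
\]
We sum over $j$. In Theorem \ref{gap} the $j$th step costs $C_p\E|g|^p/p$, and $\E|g|^p\le\E|\partial_jf|^p$ by Jensen's inequality.

\subsection{Properties of Hermite functions}
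We use the following standard facts; see \cite[Chapter 12]{NIST} and \cite[Section 2.1]{IV}:
\begin{align}
&H_k'=kH_{k-1},\qquad H_{k+1}=qH_k-H_k',\label{rec}\\
&H_k(q)=q^k\Big(1-\frac{k(k-1)}{2q^2}+O(q^{-4})\Big),\qquad q\to+\infty,\label{asym}\\
&H_{-\nu}(q)=\frac1{\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-qs-s^2/2}\,ds,\qquad \nu>0.\label{int}
\end{align}
For $k>0$ the function $H_k$ has real zeros \cite{EM}. They are simple, so \eqref{rec} gives $H_{k+1}(R_k)=-H_k'(R_k)<0$. Hence $R_{k-1}<R_k$ for all $k>0$. From now on
\[
\nu=1-k,\qquad D_k=H_k^2-H_{k-1}H_{k+1}.
\]
The recurrences \eqref{rec} give
\begin{align}\label{ident}
(H_k')^2-H_kH_k''=kD_k,\qquad D_k=H_{k-1}^2-\nu D_{k-1}=kH_{k-1}^2+\nu H_kH_{k-2}.
\end{align}
We need the following form of Tur\'an's inequality, which is contained in \cite[Lemma 2]{IV}.

\begin{lemma}\label{turan}
For every real $k$ we have $D_k>0$ on $(R_k,\infty)$. If $k>1$, then $D_k>0$ on $(R_{k-1},\infty)$.
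\end{lemma}
\begin{proof}
By \eqref{rec}, $(e^{-q^2/2}D_k)'=-e^{-q^2/2}H_kH_{k-1}$, which is negative for $q>R_k$. By \eqref{asym}, $e^{-q^2/2}D_k\to0$ at $+\infty$. This proves the first claim. The second follows from the first and $D_k=H_{k-1}^2+(k-1)D_{k-1}$.
\end{proof}

Thus $|H_k'/H_k|$ decreases from $\infty$ to $0$ on $(R_k,\infty)$, as \eqref{defF} requires; for $k<0$ the limit at $-\infty$ is read off from \eqref{int}. If $k>1$, then $H_k/H_k'$ increases on $(R_{k-1},\infty)$. Its range is $\R$, because $H_k'(R_{k-1})=0>H_k(R_{k-1})$. This justifies \eqref{ext}. Formula \eqref{bdry} follows by letting $q\to\infty$ and $q\to R_{k-1}$ in $M_p=|x|^pH_{k+1}(q)/|H_k(q)|^p$.

\subsection{A change of variables}
As in \cite{IV1}, we parametrize $M$ by a solution of the backward heat equation. For $a\in\R$ and $T>0$ put
\[
q=\frac a{\sqrt T},\qquad v(a,T)=T^{k/2}H_k(q),\qquad w=\sigma v_a=|k|\,T^{-\nu/2}H_{k-1}(q).
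\]
By \eqref{hermite}, $v_T=-\frac12v_{aa}$, and $w$ solves the same equation. The formulas
\[
x=v,\qquad y=\sqrt T\,w
\]
map $\Omega=\{q>R_k\}$ bijectively onto $(0,\infty)^2$. For $k>1$ they also map $\Omega^*=\{q>R_{k-1}\}$ bijectively onto $\R\times(0,\infty)$. On these domains $w>0$, and we define
\[
m=-\frac{w_a}w=\frac{\nu H_{k-2}}{\sqrt T\,H_{k-1}},\qquad V=(\ln w)_{aa}=-m_a=\frac{\nu D_{k-1}}{T H_{k-1}^2}.
\]
By \eqref{ident} and Lemma \ref{turan},
\begin{align}\label{TV}
1-TV=\frac{D_k}{H_{k-1}^2}>0 .
\end{align}
If $k>1$, then $m<0$ and $V<0$. If $k<1$, then
\begin{align}\label{mV}
m>0,\qquad 0<V<\frac{m^2}\nu .
\end{align}
For the last bound, note that $V+m^2=\nu(\nu+1)H_{k-3}/(TH_{k-1})$ and use $D_{k-2}>0$.

The heat equation gives $dx=\sigma w\,(da+\frac m2\,dT)$. Substituting this into $dw=-w\,(m\,da+\frac12(V+m^2)\,dT)$, we get
\begin{align}\label{diff}
da=\frac\sigma w\,dx-\frac m2\,dT,\qquad dw=-\sigma m\,dx-\frac{wV}2\,dT .
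\end{align}
Therefore
\begin{align}\label{dy}
dy=J\,d\sqrt T-\sigma m\sqrt T\,dx,\qquad J=w(1-TV)>0 .
\end{align}
So $(x,y)$ and $(x,T)$ are both smooth systems of coordinates, and $T$ increases with $y$ when $x$ is fixed.

By \eqref{defF}, \eqref{ext} and \eqref{rec},
\[
M_p=T^{(k+1)/2}H_{k+1}(q)=ax-\sigma\sqrt T\,y .
\]
The first expression gives $dM_p=(k+1)(x\,da-\sigma y\,d\sqrt T)$. Comparing this with the differential of the second, and using $\frac k{k+1}=\frac1p$, we obtain
\begin{align}\label{dM}
dM=\sigma a\,dx-\sqrt T\,dy .
\end{align}
In particular, $M$ is decreasing and concave in $y$.

On $\Omega$ the pair $(x,T)$ ranges over all of $(0,\infty)^2$. There we define the partial Legendre transform $N(x,T)=M+\sqrt T\,y$. By \eqref{dM},
\begin{align}\label{dN}
N_x=\sigma a,\qquad N_T=\frac w2 .
\end{align}
By concavity, $M(x,y')\le N(x,T)-\sqrt T\,y'$ for all $x,T>0$ and $y'\geq0$.

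\begin{lemma}\label{dual}
Let $x>h>0$ and $y_\pm>0$. Let $t>0$ be the value of $T$ at the point $(x,\frac{y_++y_-}2)$. For any $r_\pm\ge0$, the left side of \eqref{tp} minus the right side is at most
\begin{align}\label{dualtp}
\frac12\sum_\pm\big[N(x\pm h,t+r_\pm^2)-hr_\pm\big]-N(x,t).
\end{align}
\end{lemma}
\begin{proof}
The last inequality before the lemma and the Cauchy--Schwarz inequality give
\[
M\Big(x\pm h,\sqrt{h^2+y_\pm^2}\Big)\le N(x\pm h,t+r_\pm^2)-hr_\pm-\sqrt t\,y_\pm .
\]
Average over the two signs and use $M(x,\frac{y_++y_-}2)=N(x,t)-\sqrt t\,\frac{y_++y_-}2$.
\end{proof}

This use of the Cauchy--Schwarz inequality comes from \cite{INV}, where the transform is taken in both variables and $r_+=r_-$. For us it is important that $r_+$ and $r_-$ can be chosen separately.

\subsection{Checking the two-point inequality for $1<p\le2$}
For $p=2$ we have $M=\frac12(x^2-y^2)$, and \eqref{tp} is immediate. Let $1<p<2$, so that $k>1$, and work on $\Omega^*$. From \eqref{diff}, \eqref{dy} and \eqref{dM},
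\begin{align}\label{matrix}
\begin{pmatrix}M_{xx}+\frac{M_y}y&M_{xy}\\ M_{xy}&M_{yy}\end{pmatrix}
=-\frac1J\begin{pmatrix}Tm^2&\sqrt T\,m\\ \sqrt T\,m&1\end{pmatrix}\le0 .
\end{align}
Moreover $M_y/y=-1/w$, and $w$ increases with $y$ for fixed $x$ because $V<0$. Hence
\begin{align}\label{convex}
\eta\mapsto M(x,\sqrt\eta)\quad\text{is convex.}
\end{align}

We now use the stopping time argument of Barthe and Maurey \cite{BM}, letting the gradient variable move together with $x$. Let $B_s$ be a standard Brownian motion, and let $\tau$ be its exit time from $(-h,h)$. Put $y=\frac{y_++y_-}2$, $b=\frac{y_+-y_-}{2h}$, and
\[
X_s=x+B_s,\qquad Z_s=\sqrt{s+(y+bB_s)^2},\qquad \beta_s=\frac{b\,(y+bB_s)}{Z_s}.
\]
For $s\le\tau$ we have $Z_s\ge\min y_\pm>0$ and $|\beta_s|\le|b|$. Also
\[
dZ=\beta\,dB+\frac{1+b^2-\beta^2}{2Z}\,ds .
\]
By It\^o's formula, the drift of $M(X_s,Z_s)$ is
\[
\frac12\Big(M_{xx}+\frac{M_y}Z+2\beta M_{xy}+\beta^2M_{yy}\Big)+\frac{b^2-\beta^2}{2Z}M_y\le0 .
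\]
Up to time $\tau$ we have $|M(X_s,Z_s)|\le C(1+\tau)$, and $\E\tau=h^2$. Optional stopping and dominated convergence therefore give $\E M(X_\tau,Z_\tau)\le M(x,y)$. By symmetry, $\tau$ is independent of the sign of $B_\tau$. Thus
\[
M(x,y)\ge\frac12\sum_\pm\E\, M\Big(x\pm h,\sqrt{\tau+y_\pm^2}\Big)\ge\frac12\sum_\pm M\Big(x\pm h,\sqrt{h^2+y_\pm^2}\Big),
\]
where the last step is \eqref{convex} and Jensen's inequality. This proves \eqref{tp} for all real $x$, and with it Theorem \ref{signed}.

\subsection{Checking the two-point inequality for $p<1$ and $p\ge3$}\label{seceasy}
For these powers $\nu\ge\frac12$. In the coordinates $(x,T)$ we have $m_x=-\sigma V/w$. Together with \eqref{diff}, \eqref{dN} and \eqref{mV} this gives
\[
N_{TT}=-\frac{wV}4<0,\qquad N_{xx}=\frac1w,\qquad N_{xxxx}=\frac{2m^2-V}{w^3}>0 .
\]
In Lemma \ref{dual} take $r_\pm=h/w(x\pm h,t)$. By concavity in $T$,
\[
N(x\pm h,t+r_\pm^2)-hr_\pm\le N(x\pm h,t)-\frac{h^2}2N_{xx}(x\pm h,t).
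\]
By convexity of $N_{xx}$ in $x$,
\[
\sum_\pm N(x\pm h,t)-2N(x,t)=\int_{-h}^h(h-|\xi|)N_{xx}(x+\xi,t)\,d\xi\le\frac{h^2}2\sum_\pm N_{xx}(x\pm h,t).
\]
Hence \eqref{dualtp} is nonpositive, and \eqref{tp} follows.

\subsection{Checking the two-point inequality for $\frac94\le p<3$}\label{sechard}
Here \eqref{convex} fails, and $N_{xx}$ is no longer convex. We choose $r_\pm$ optimally.

For the moment let $2<p<3$, so that $\sigma=1$ and $0<\nu<\frac12$. Fix $t\ge0$. For $x>0$, the function $r\mapsto r\,w(x,t+r^2)$ has derivative $w(1-r^2V)\ge J>0$, and it maps $(0,\infty)$ onto itself. So for $x,h>0$ we may define $r=r(x,h)$, $A$ and $G$ by
\[
r\,w(x,t+r^2)=h,\qquad A(x,h)=a(x,t+r^2),\qquad G(x,h)=N(x,t+r^2)-hr .
\]
From \eqref{diff} and \eqref{dN},
\begin{align}\label{rx}
r_x=\frac{rm}{w(1-r^2V)}>0,\qquad A_x=\frac rh-mr\,r_x,\qquad G_x=A,\qquad G_h=-r .
\end{align}
For $0<x_-<x_+$ set
\[
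\Delta_{t,h}(x_-,x_+)=A(x_+,h)-A(x_-,h)-r(x_+,h)-r(x_-,h).
\]
Now let $t>0$. With $r_\pm=r(x\pm h,h)$, the quantity \eqref{dualtp} equals $\frac12\mathcal E(h)$, where
\[
\mathcal E(h)=G(x+h,h)+G(x-h,h)-2N(x,t).
\]
By \eqref{rx},
\begin{align}\label{Eprime}
\mathcal E(0+)=0,\qquad \mathcal E'(h)=\Delta_{t,h}(x-h,x+h).
\end{align}

In the rest of this subsection $\frac15\le\nu<\frac12$, which means $\frac94\le p<3$. We show that $\mathcal E'\le0$. We first study the case $t=0$ through an ordinary differential equation, and then compare the general case with it.

Let $t=0$ and $h=1$, and let primes denote derivatives in $x>0$, except on $H_k$. Then $T=r^2$, $w=1/r$ and $x=H_k(q)/H_k'(q)$. Put
\[
\lambda=rm=-\frac{H_k''(q)}{H_k'(q)}=kx-q>0 .
\]

\begin{lemma}\label{ode}
The function $\lambda(x)$ is decreasing and convex, and $\lambda'>-1$. Moreover $r''\ge-3\lambda r'$.
\end{lemma}
\begin{proof}
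Since $dx/dq=1+x\lambda$, we have
\[
P:=q'=\frac1{1+x\lambda}<1,\qquad \lambda'=k-P .
\]
On the other hand $d\lambda/dq=-TV$, so $P-k=P\,TV>0$. Thus $k<P<1$ and $-1<\lambda'<0$. By \eqref{asym}, $P\to k$ as $x\to\infty$. By \eqref{mV},
\begin{align}\label{Ybound}
Y:=\frac{P(P-k)}{\lambda^2}=\frac{P^2V}{m^2}<\frac{P^2}\nu .
\end{align}
Using $x\lambda=(1-P)/P$, we get
\[
P'=-P^2(\lambda+x\lambda')=\lambda\big[(1-P)Y-P^2\big].
\]
This is negative by \eqref{Ybound}, because $1-P<\nu$. Hence $\lambda''=-P'>0$.

Next, $1-TV=k/P$, so \eqref{rx} reads $r'=r\lambda P/k$. Therefore
\[
\frac{r''}{r'}=\frac{\lambda P}k+\frac{\lambda'}\lambda+\frac{P'}P=\lambda\Big(\frac{\nu P}k-Y\Big)\ge\lambda(\nu-Y).
\]
It remains to show that $Y\le3+\nu$. Differentiating $Y$ gives
\[
\lambda Y'=Q(P)\,Y-(2P-k)P^2,\qquad Q(P)=(2P-k)(1-P)+2(P-k)>0 .
\]
The polynomial $\Xi(P)=(3+\nu)Q(P)-(2P-k)P^2$ is concave on $[k,1]$, and
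\[
\Xi(k)=k(5\nu-1)\ge0,\qquad \Xi(1)=2\nu^2+5\nu-1>0 .
\]
So $\Xi\ge0$ on $[k,1]$, and $Y'>0$ wherever $Y>3+\nu$. If $Y$ exceeded $3+\nu$ at some point, it would increase from that point on. This is impossible: by \eqref{Ybound},
\[
\limsup_{x\to\infty}Y\le\frac{k^2}\nu\le3+\nu ,
\]
the last inequality being again equivalent to $5\nu\ge1$.
\end{proof}

\begin{lemma}\label{tzero}
If $0<x_-<x_+<x_-+2$, then $\Delta_{0,1}(x_-,x_+)<0$.
\end{lemma}
\begin{proof}
Write $x_\pm=x_0\pm L$ with $0<L<1$. Below, all functions are evaluated at $x_0+\xi$, and all integrals are over $-L\le\xi\le L$. By \eqref{rx}, $A'=r-\lambda r'$. Integration by parts gives
\[
A(x_+)-A(x_-)=L\big(r(x_+)+r(x_-)\big)-\int(\xi+\lambda)\,r'\,d\xi .
\]
So it is enough to show that the last integral is nonnegative.

Let $\Theta=\exp(-3\int_{x_0}^x\lambda)$. By Lemma \ref{ode}, the ratio $r'/\Theta$ is positive and nondecreasing. Also $\xi+\lambda$ is increasing, and it is positive at $\xi=L$. Let $c>0$ be the value of $r'/\Theta$ at the zero of $\xi+\lambda$, or at $\xi=-L$ if there is no zero. Then $(\xi+\lambda)r'\ge c\,(\xi+\lambda)\Theta$ on $[-L,L]$.

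Integrating by parts, and using $L<1$, we find
\begin{align*}
\int(\xi+\lambda)\Theta\,d\xi&=\int\Big(1-\frac32(L^2-\xi^2)\Big)\lambda\Theta\,d\xi\\
&\ge\frac1{2L^2}\int(3\xi^2-L^2)\,\lambda\Theta\,d\xi=\frac1{8L^2}\int(L^2-\xi^2)^2(\lambda\Theta)''\,d\xi .
\end{align*}
Finally, $(\lambda\Theta)''=(\lambda''-9\lambda\lambda'+9\lambda^3)\Theta>0$ by Lemma \ref{ode}.
\end{proof}

The comparison in the next lemma uses the classical device of two densities that cross twice; see \cite{KN}.

\begin{lemma}\label{compare}
Let $t,h>0$ and $0<x_-<x_+$. If $\Delta_{t,h}(x_-,x_+)=0$, then $x_+-x_-\ge2h$.
\end{lemma}
\begin{proof}
Put $r_\pm=r(x_\pm,h)$, $a_\pm=A(x_\pm,h)$ and $T_\pm=t+r_\pm^2$. By \eqref{rx}, $r_+>r_-$. Set
\[
\alpha=r_++r_-=a_+-a_-,\qquad \beta=\frac{r_+^2-r_-^2}2=\frac{T_+-T_-}2,\qquad \theta(s)=\alpha s+\beta s^2 .
\]
By \eqref{int},
\[
v_a(a,T)=\frac k{\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-as-Ts^2/2}\,ds .
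\]
Let $\mu_{a,T}$ be the probability measure on $(0,\infty)$ whose density is proportional to this integrand. For all $a\in\R$ and $T>0$,
\begin{align}\label{incr}
\frac{v_a(a+\alpha,T+2\beta)}{v_a(a,T)}=\int e^{-\theta}\,d\mu_{a,T},\qquad
\frac{v(a+\alpha,T+2\beta)-v(a,T)}{v_a(a,T)}=\int\frac{1-e^{-\theta}}s\,d\mu_{a,T}.
\end{align}
The second formula follows by integrating $dv=v_a\,da-\frac12v_{aa}\,dT$ along the segment joining the two points. Let $\mu=\mu_{a_-,T_-}$. Since $r_\pm v_a(a_\pm,T_\pm)=h$, we obtain
\begin{align}\label{mu}
\int e^{-\theta}\,d\mu=\frac{r_-}{r_+},\qquad \frac{x_+-x_-}h=\frac1{r_-}\int\frac{1-e^{-\theta}}s\,d\mu .
\end{align}

\emph{Step 1: a configuration with $t=0$.} Let $a_1=a_-r_-/\sqrt{T_-}$, so that $a_1>R_kr_-$. The measure $\mu_{a_1,r_-^2}$ is the image of $\mu$ under dilation by $\sqrt{T_-}/r_->1$. Hence the integral of $e^{-\theta}$ against it is less than $r_-/r_+$. As $a\to+\infty$, the integral of $e^{-\theta}$ against $\mu_{a,r_-^2}$ tends to $1$. So there is $a_0>a_1$ such that $\mu_0=\mu_{a_0,r_-^2}$ satisfies
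\[
\int e^{-\theta}\,d\mu_0=\frac{r_-}{r_+}.
\]
Put $q_-=a_0/r_->R_k$ and $q_+=(a_0+\alpha)/r_+$. By \eqref{incr}, $r\,v_a$ takes the same value at the two points $(a_0,r_-^2)$ and $(a_0+\alpha,r_+^2)$. In other words,
\[
r_+^kH_k'(q_+)=r_-^kH_k'(q_-)=:h_0 .
\]
Since $H_k'$ is decreasing and $r_+>r_-$, it follows that $q_+>q_-$.

Multiply $a_0$ and $r_\pm$ by $h_0^{-1/k}$. This turns $h_0$ into $1$ and does not change $q_\pm$. The two points then belong to the family with $t=0$, $h=1$, and correspond to $x_\pm^0=H_k(q_\pm)/H_k'(q_\pm)$. We have $0<x_-^0<x_+^0$ and $\Delta_{0,1}(x_-^0,x_+^0)=0$. By \eqref{incr} and Lemma \ref{tzero}, in the original scale,
\begin{align}\label{muzero}
\frac1{r_-}\int\frac{1-e^{-\theta}}s\,d\mu_0=x_+^0-x_-^0\ge2 .
\end{align}

\emph{Step 2: a concave function.} Take $u=e^{-\theta(s)}\in(0,1)$ as a new variable, and let $\Psi(u)=(1-u)/s$. This function extends continuously to $[0,1]$, and
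\[
\frac{d\Psi}{du}=\frac{e^\theta-1-s\theta'}{s^2\theta'}
=-\frac\beta{\alpha+2\beta s}+\Big(\alpha+\frac{\beta^2s^2}{\alpha+2\beta s}\Big)\frac{e^\theta-1-\theta}{\theta^2}.
\]
The first term increases with $s$, and so do the two positive factors of the second term. Since $u$ decreases with $s$, the function $\Psi$ is concave.

\emph{Step 3: the comparison.} We have $\ln(d\mu/d\mu_0)=\mathrm{const}+(a_0-a_-)s-ts^2/2$, which is strictly concave. So the set where $d\mu/d\mu_0>1$ is a nonempty interval $I$. Let $\ell$ be the affine function that agrees with $\Psi$ at the ends of $u(I)$. By concavity, $(\Psi-\ell)(u(s))$ is nonnegative on $I$ and nonpositive outside $I$. Hence $\int(\Psi-\ell)\,d(\mu-\mu_0)\ge0$. Also $\int\ell\,d(\mu-\mu_0)=0$, because $\mu$ and $\mu_0$ give the same integrals to $1$ and to $u$. Therefore $\int\Psi\,d\mu\ge\int\Psi\,d\mu_0$. Together with \eqref{mu} and \eqref{muzero}, this proves the lemma.
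\end{proof}

The continuous function $x'\mapsto\Delta_{t,h}(x-h,x')$ is negative for $x'$ close to $x-h$. By Lemma \ref{compare} it has no zero in $(x-h,x+h)$. So $\Delta_{t,h}(x-h,x+h)\le0$. By \eqref{Eprime}, $\mathcal E\le0$, and Lemma \ref{dual} gives \eqref{tp}.

\subsection{The exceptional powers $2<p<\frac94$}
We first show that \eqref{cube} fails. Let $\tau=H_k'(q)/H_k(q)$. By \eqref{dM}, $F_k'(\tau)=-pH_k(q)^{-1/k}$. By \eqref{asym},
\[
\tau=\frac kq\Big(1+\frac{k-1}{q^2}+O(q^{-4})\Big),\qquad H_k(q)^{-1/k}=\frac1q\Big(1+\frac{k-1}{2q^2}+O(q^{-4})\Big).
\]
Eliminating $q$ and integrating, we get
\[
F_k(\tau)=1-\frac{p(p-1)}2\tau^2-\frac{p(p-1)^2(p-2)}8\tau^4+O(\tau^6).
\]
Take $n=1$ and $f=1+\delta\varepsilon_1$, so that $|\nabla f|=\delta$. The terms of order $\delta^2$ cancel, and
\begin{align*}
\E M_p(f,|\nabla f|)-(\E f)^p&=p(p-1)(p-2)\Big(\frac{p-3}{24}-\frac{p-3}4-\frac{p-1}8\Big)\delta^4+O(\delta^6)\\
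&=\frac{p(p-1)(p-2)(9-4p)}{12}\,\delta^4+O(\delta^6).
\end{align*}
This is positive for small $\delta>0$. The proof of Theorem \ref{main} is complete.

For Theorem \ref{gap} we use \eqref{rx} and \eqref{Eprime}, which hold for $2<p<3$. The supremum defining $C_p$ is finite: the ratio $|H_k''|/(H_k')^p$ is continuous on $[R_k,\infty)$ and is $O(q^{p-3})$ at infinity. By \eqref{TV} and the last formula in \eqref{ident}, we have $1-r^2V\ge1-TV\ge k$ on $\Omega$. Also $y=\sqrt T\,w\ge rw=h$. Hence
\[
0<r_x\le\frac{hm}{kw^2}=\frac hk\,y^{p-3}\,\frac{|H_k''(q)|}{H_k'(q)^p}\le4C_p\,h^{p-2}.
\]
Since $A_x\le r/h$, integration by parts gives
\[
\mathcal E'(h)\le\frac1h\int_{-h}^hr(x+\xi,h)\,d\xi-\sum_\pm r(x\pm h,h)=-\frac1h\int_{-h}^h\xi\,r_x(x+\xi,h)\,d\xi\le2C_p\,h^{p-1}.
\]
Thus $\frac12\mathcal E(h)\le C_ph^p/p$. By Lemma \ref{dual}, this is the form of \eqref{tp} needed for Theorem \ref{gap}.

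\subsection{Back to Gauss space: proof of Proposition \ref{maximal}}\label{secgauss}
Let $\varphi:\R^d\to(0,\infty)$ be smooth and bounded, with bounded first and second derivatives and $\inf\varphi>0$. Split $n=dl$ signs into $d$ blocks of length $l$. Let $S\in\R^d$ be the vector of block sums divided by $\sqrt l$, and put $f=\varphi(S)$. Then
\[
|\nabla f|=|\nabla\varphi(S)|+O(l^{-1/2}),\qquad \sum_j|\partial_jf|^p=O(l^{1-p/2})\quad(p>2).
\]
Letting $l\to\infty$ in Theorems \ref{main} and \ref{gap} gives the inequality of Theorem A for $\varphi$, for every $p\neq0,1$. The same limit reduces the second assertion of Proposition \ref{maximal} to the first.

Suppose that $\psi\not\equiv0$. Replacing $\psi$ by $\min(\psi,1)$, we may assume it is bounded. Choose $c>0$ and $q_0>R_k$ such that $\psi(cH_k(q_0),c|H_k'(q_0)|)>0$. Fix $q_1\in(R_k,q_0)$, and let
\[
f_s(x)=c\,H_k\big(\max(x+s,q_1)\big).
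\]
The assumed inequality extends to $f_s$ by dominated convergence. Indeed, we can replace $\max(\cdot,q_1)$ by smooth truncations with values in $[q_1,\infty)$ and derivative in $[0,1]$. Then $|f'|/f$ stays bounded, while $f$ and $f^p$ grow at most polynomially.

Let $\phi$ be the density of $\gamma_1$, and put
\[
\delta(s)=\phi(s-q_1),\qquad I_j(s)=\int_{q_1}^\infty H_j(q)\,\phi(q-s)\,dq .
\]
Integration by parts and \eqref{hermite} give
\[
sI_j'-jI_j=\big(sH_j(q_1)-H_j'(q_1)\big)\,\delta(s).
\]
Since $s^{-j}I_j(s)\to1$, it follows that $I_j(s)=s^j+O(\delta(s))$ as $s\to+\infty$. We apply this with $j=k$ and $j=k+1$, noting that $M_p(cH_k,c|H_k'|)=c^pH_{k+1}$ and $kp=k+1$. This yields
\[
\int M_p(f_s,|f_s'|)\,d\gamma_1=c^ps^{k+1}+O(\delta(s)),\qquad \Big(\int f_s\,d\gamma_1\Big)^p=c^ps^{k+1}+O(s\,\delta(s)).
\]
So the assumed inequality forces $\int\psi(f_s,|f_s'|)\,d\gamma_1=O(s\,\delta(s))$. But for large $s$ this integral is at least a positive constant times $\phi(s-q_0)$. This is a contradiction, because $\phi(s-q_0)/(s\,\delta(s))\to\infty$.

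\subsection{Proof of Corollary \ref{lp} and Corollary \ref{explog}}
For $p=2$, Corollary \ref{lp} is \eqref{cube}. For $1<p<2$ we have $m<0$, so $M_{xy}>0$ by \eqref{matrix}. Hence $x^p-M_p(x,y)$ is nonincreasing in $x\ge0$. By \eqref{ext} with $q=R_k$,
\[
x^p-M_p(x,y)\le-M_p(0,y)=H_k'(R_k)^{1-p}\,y^p .
\]
Now apply Theorem \ref{signed}. This is the deduction used for $p=\frac32$ in \cite{IV2}.

For Corollary \ref{explog}, apply \eqref{cube} to $1+g/p$ with $p$ large:
\[
\E\Big(1+\frac gp\Big)^pF_{\frac1{p-1}}\Big(\frac{|\nabla g|}{p+g}\Big)\le\Big(1+\frac{\E g}p\Big)^p .
\]
The first limit in \eqref{limits} is locally uniform, since the functions are monotone and the limit is continuous. So we may let $p\to+\infty$, and this gives the first estimate. For the second, subtract $1$ from both sides of \eqref{cube}, divide by $p<0$, and let $p\to0-$.

\section{Concluding remarks}

The number $\frac94$ comes from the fourth order. The matrix in \eqref{matrix} is degenerate for every $p$, so $\mathcal E(h)$ has no term of order $h^2$. Taylor's formula gives
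\[
\mathcal E(h)=\frac{V-5m^2}{6w^3}\,h^4+o(h^4).
\]
For $p\le2$ with $p>1$ we have $V\le0$. For the other powers, $m^2$ and $V$ are the squared mean and the variance of $\mu_{a,T}$. This measure approaches a Gamma law of shape $\nu$ as $T\to0$, and then $V/m^2\to1/\nu$. Thus the threshold is $\nu=\frac15$, that is, $p=\frac94$. Section \ref{sechard} shows that this local obstruction is the only one.

The sufficient condition of \cite{INV} asks the full Legendre transform of $M$ to satisfy a discrete heat inequality. At the fourth order it requires $w_{aa}\le0$, which forces $\frac32\le p\le2$. This is why we kept $r_+$ and $r_-$ independent in Lemma \ref{dual}.

We have not determined the best constants in Theorem \ref{gap} and Corollary \ref{lp}. In particular, our $C_p$ tends to $0$ as $p\to2+$, but not as $p\to\frac94-$.

\end{document}
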